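\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\od}{\operatorname{od}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hal}{\operatorname{H}}
\newcommand{\AD}{\operatorname{A}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Almost resolvability of monotonically normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is almost $\lambda$-resolvable if it has $\lambda$ dense subsets,
any two of which meet in a nowhere dense set. Juh\'asz, Soukup and
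Szentmikl\'ossy proved that crowded monotonically normal (MN) spaces are
almost $\min\{\cont,\omega_2\}$-resolvable, and asked whether they are
almost $\cont$-resolvable.

We extend their theorem to all crowded DSD spaces and show that their
question is independent of ZFC. In fact, the best bound valid for all
crowded MN spaces can be any regular cardinal between $\omega_2$ and
$\cont$, even under Martin's axiom.

For an individual crowded MN space $X$ more is true. Let $\kappa$ be the
least density of a non-empty open subset of $X$. If all uniform
ultrafilters are maximally decomposable, then $X$ is almost
$\kappa^+$-resolvable. If in addition $X$ has a dense meagre subset, or a
weak form of GCH holds, then $X$ is almost $\lambda$-resolvable exactly
when $\lambda\le 2^\kappa$. Under that form of GCH the validity of this
formula is equivalent to the hypothesis on ultrafilters.
\end{abstract}

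\maketitle

\section{Almost resolvability of DSD spaces}

All spaces below are non-empty and $T_1$, and \emph{crowded} means without
isolated points. A space $X$ is \emph{$\lambda$-resolvable} if it has
$\lambda$ pairwise disjoint dense subsets. It is \emph{almost
$\lambda$-resolvable} if there are dense sets $D_i$ $(i<\lambda)$ with
$D_i\cap D_j$ nowhere dense for $i\ne j$. We write $d$ for density and put
\[
\Delta(X)=\min_G |G|,\qquad \od(X)=\min_G d(G),
\]
where $G$ ranges over the non-empty open subsets of $X$. A
$\Delta(X)$-resolvable space is called \emph{maximally resolvable}.

If nowhere dense sets are chosen inside pairwise disjoint open sets, one in
each, then their union is nowhere dense. We use this often. One consequence
is the following version of a lemma of El'kin, see \cite[Lemma 1.1]{JSS}.

\begin{lemma}\label{lm:local}
Almost $\lambda$-resolvability passes to open subspaces. Conversely, if
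the almost $\lambda$-resolvable open subspaces of $X$ form a $\pi$-base,
then $X$ is almost $\lambda$-resolvable.
\end{lemma}

A space is \emph{monotonically normal} (MN) if to each point $x$ and open
set $U\ni x$ one can assign an open set $\hal(x,U)$ with
$x\in\hal(x,U)\subset U$ so that
\begin{equation}\label{eq:mn}
\hal(x,U)\cap\hal(y,V)\ne\emptyset\quad\Longrightarrow\quad
x\in V\ \text{ or }\ y\in U.
\end{equation}
This property is hereditary, and linearly ordered spaces have it
\cite{HLZ}.

Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} proved that crowded MN
spaces are almost $\min\{\cont,\omega_2\}$-resolvable, and closed their
paper with three problems. The first two concern disjoint dense sets and
were settled by Juh\'asz and Magidor \cite{JM}. To state what is known,
call an ultrafilter $u$ on $\kappa$ \emph{$\mu$-decomposable} if some
$f:\kappa\to\mu$ satisfies $|f[A]|=\mu$ for all $A\in u$. Let MD be the
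statement that all uniform ultrafilters are maximally decomposable: a
uniform ultrafilter on $\kappa$ is $\mu$-decomposable whenever
$\omega\le\mu\le\kappa$. It holds if there is no inner model with a
measurable cardinal, see \cite{JM}.

\begin{theorem}[\cite{JSS}, \cite{JM}]\label{tm:known}
MN spaces of cardinality less than $\aleph_\omega$ are maximally
resolvable. If MD holds, then all MN spaces are maximally resolvable.
\end{theorem}

The third problem of \cite{JSS} asks whether every crowded MN space is
almost $\cont$-resolvable. We know of no earlier solution. Our aim is to
answer it and to find out how many almost disjoint dense sets an MN space
really has. The main positive result, Theorem~\ref{tm:main}, identifies
this number as $2^{\od(X)}$ under MD and a weak form of GCH. In
Section~\ref{sc:trees} we show that neither assumption can be dropped, and
that the third problem is independent of ZFC.

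We begin by showing that the theorem of \cite{JSS} does not need monotone
normality. A set is \emph{strongly discrete} if its points have pairwise
disjoint neighbourhoods; in a crowded space such a set is nowhere dense.
As in \cite{JSS}, a space is \emph{SD} if each non-isolated point is an
accumulation point of a strongly discrete set, and \emph{DSD} if all its
dense subspaces are SD. Open subspaces of DSD spaces are DSD. By a result
of \cite{DTTW}, MN spaces are DSD. So is the non-MN space $\omega^*$, see
\cite{JSS}. The next lemma is a variant of a step in the proof of
\cite[Theorem 1.3]{JSS}.

\begin{lemma}\label{lm:push}
Let $X$ be a crowded DSD space, let $D\subset X$ be strongly discrete and
let $E\subset X$ be dense. Then $D\subset\cl S$ for some strongly discrete
$S\subset E$.
\end{lemma}

\begin{proof}
For $x\in D$ the dense subspace $E\cup\{x\}$ is crowded and SD, so some
$S_x\subset E$ is strongly discrete in it and has $x$ in its closure. By
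density, $S_x$ is strongly discrete in $X$. Take pairwise disjoint open
sets $U_x\ni x$ and let $S=\bigcup_{x\in D}(S_x\cap U_x)$.
\end{proof}

For an infinite cardinal $\kappa$, let $\AD(\kappa,\lambda)$ say that there
are $\lambda$ sets in $[\kappa]^\kappa$ whose pairwise intersections have
size less than $\kappa$. It is classical that $\AD(\omega,\cont)$ and
$\AD(\kappa,\kappa^+)$ hold. Replacing points by consecutive intervals
shows that $\AD(\cf\kappa,\lambda)$ implies $\AD(\kappa,\lambda)$.
Injective enumerations of the sets witnessing $\AD(\kappa,\lambda)$ give
$\lambda$ functions from $\kappa$ to $\kappa$, any two of which agree at
fewer than $\kappa$ places.

\begin{theorem}\label{tm:dsd}
If $\AD(\theta,\lambda)$ holds for all infinite regular $\theta$, then
every crowded DSD space is almost $\lambda$-resolvable. In particular,
every crowded DSD space is almost $\min\{\cont,\omega_2\}$-resolvable.
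\end{theorem}

\begin{proof}
By Lemma~\ref{lm:local} it is enough to find one almost
$\lambda$-resolvable open subspace in an arbitrary crowded DSD space $X$.
Let $\theta$ be the least cardinal for which there are strongly discrete
sets $D_\alpha$ $(\alpha<\theta)$ with somewhere dense union. Then $\theta$
is infinite. Fix a non-empty open $V$ contained in the closure of this
union.

By recursion along a well-ordering of $\theta\times\theta$ of type
$\theta$, choose pairwise disjoint strongly discrete sets $S_{\alpha,\xi}$
with $D_\alpha\subset\cl{S_{\alpha,\xi}}$. This is possible by
Lemma~\ref{lm:push}, since at each step the sets already chosen have a
nowhere dense union, by the minimality of $\theta$.

We have $\AD(\theta,\lambda)$ even if $\theta$ is singular. So there are
$f_i:\theta\to\theta$ $(i<\lambda)$ that pairwise agree at fewer than
$\theta$ places. Each set $E_i=\bigcup_{\alpha<\theta}S_{\alpha,f_i(\alpha)}$
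has $V$ in its closure. For $i\ne j$ the set $E_i\cap E_j$ is a union of
fewer than $\theta$ strongly discrete sets, hence is nowhere dense. Thus
the sets $E_i\cap V$ are as required.
\end{proof}

For MN spaces this conclusion can also be read off from the proof of
\cite[Theorem 2.5]{JSS}, which depends on the operator $\hal$.

\section{Skeletons and open density}\label{sc:skel}

We now use the operator $\hal$ to obtain bounds that grow with the space.
It is convenient to work in open subspaces on which two cardinal functions
have become constant.

\begin{definition}
A crowded space is \emph{$(\theta,\kappa)$-uniform} if
\begin{enumerate}[(i)]
\item all its non-empty open subsets have density $\kappa$;
\item every union of fewer than $\theta$ nowhere dense sets is nowhere
dense, but some union of $\theta$ nowhere dense sets is dense.
\end{enumerate}
\end{definition}

In such a space every set of size less than $\kappa$ is nowhere dense, and
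$\omega\le\theta\le\kappa$. If it has a dense meagre subset, then
$\theta=\omega$.

\begin{lemma}\label{lm:uniform}
Every crowded space $X$ has a $(\theta,\kappa)$-uniform open subspace with
$\kappa=\od(X)$, for some $\theta$.
\end{lemma}

\begin{proof}
Take an open $V$ with $d(V)=\od(X)$. All non-empty open subsets of $V$ have
this density. Let $\theta$ be least such that the union of some $\theta$
nowhere dense subsets of $V$ is dense in a non-empty open $W\subset V$.
Then $W$ is as required.
\end{proof}

The following construction is a variant of the $\hal$-sequences of
\cite{JSS}, which go back to Williams and Zhou \cite{WZ}. Here the length
of the sequence is prescribed, and the levels are not required to refine
each other.

\begin{lemma}\label{lm:skel}
Let $X$ be a $(\theta,\kappa)$-uniform MN space and let $E\subset X$ be
dense. There are an increasing sequence $\langle N_\alpha:\alpha<\theta\rangle$
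of closed nowhere dense sets with dense union, sets $T_\alpha\subset E$
$(\alpha<\theta)$, and open sets $U_t\ni t$ $(t\in T_\alpha)$, such that
for all $\alpha<\theta$:
\begin{enumerate}[(a)]
\item $T_\alpha\subset N_{\alpha+1}$, and $U_t\cap N_\alpha=\emptyset$ for
$t\in T_\alpha$;
\item the sets $H_t=\hal(t,U_t)$, $t\in T_\alpha$, are pairwise disjoint
and have dense union.
\end{enumerate}
Moreover, $T=\bigcup_{\alpha<\theta}T_\alpha$ is dense in $X$ and
$|T|=\kappa$.
\end{lemma}

\begin{proof}
Fix nowhere dense sets $M_\alpha$ $(\alpha<\theta)$ with dense union. At
step $\alpha$ let $N_\alpha$ be the closure of
$\bigcup_{\beta\le\alpha}M_\beta\cup\bigcup_{\beta<\alpha}T_\beta$. It is
nowhere dense by (ii). Choose a maximal family of pairs $(t,U_t)$ with
$t\in E\cap U_t$ and $U_t\subset X\setminus N_\alpha$ open, for which the
sets $\hal(t,U_t)$ are pairwise disjoint. Let $T_\alpha$ be the set of
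first coordinates. Maximality and the density of $E$ give (b). Also,
$T_\alpha$ is strongly discrete, hence nowhere dense, so the recursion can
continue.

Let $z\in N_\alpha$ and let $G\ni z$ be open. By (b), $\hal(z,G)$ meets
$H_t$ for some $t\in T_\alpha$. Since $z\notin U_t$, \eqref{eq:mn} gives
$t\in G$. Hence $N_\alpha\subset\cl{T_\alpha}$, and so $T$ is dense. Finally
$|T_\alpha|\le\kappa$ by (b), whence $|T|=\kappa$.
\end{proof}

We call $T$, together with these data, a \emph{skeleton} of $X$. By (a) the
sets $T_\alpha$ are pairwise disjoint, and we write $\ell(t)=\alpha$ for
$t\in T_\alpha$. Another consequence of (a) is that, for $s,t\in T$,
\begin{equation}\label{eq:level}
t\in H_s\quad\Longrightarrow\quad \ell(s)\le\ell(t).
\end{equation}

Skeletons give an upper bound at once.

\begin{theorem}\label{tm:upper}
No crowded MN space $X$ is almost $(2^{\od(X)})^+$-resolvable.
\end{theorem}

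\begin{proof}
By Lemmas~\ref{lm:local} and~\ref{lm:uniform} we may assume that $X$ is
$(\theta,\kappa)$-uniform. In MN spaces the hereditary Lindel\"of degree
$hl$ equals the cellularity \cite[Theorem A]{G}. So de Groot's inequality
$|X|\le 2^{hl(X)}$ gives $|X|\le2^\kappa$, and $X$ has at most $2^\kappa$
subsets of size $\kappa$. By Lemma~\ref{lm:skel}, each dense set includes a
dense set of size $\kappa$. Among $(2^\kappa)^+$ dense sets, two therefore
have a dense intersection.
\end{proof}

For the next two lemmas fix a $(\theta,\kappa)$-uniform MN space $X$ and a
skeleton $T$ of it. The first lemma is the key point: it applies to unions
of as many as $\kappa$ nowhere dense sets.

\begin{lemma}\label{lm:key}
Suppose that $Z\subset T$ is nowhere dense and that $S_t\subset H_t$ is
nowhere dense for each $t\in Z$. Then $S=\bigcup_{t\in Z}S_t$ is nowhere
dense.
\end{lemma}

\begin{proof}
Let $G$ be a non-empty open set. We look for a non-empty open subset of $G$
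missing $S$, and may assume $G\cap Z=\emptyset$. Pick $\beta<\theta$ and
$z\in G\cap N_\beta$. If $t\in Z$ and $\ell(t)\ge\beta$, then $t\notin G$
and $z\notin U_t$, so $\hal(z,G)\cap H_t=\emptyset$ by \eqref{eq:mn}. Thus
\[
S\cap\hal(z,G)\subset\bigcup_{\alpha<\beta}\ \bigcup_{t\in Z\cap T_\alpha}S_t .
\]
Each inner union is nowhere dense by (b). As $\beta<\theta$, the whole
right-hand side is nowhere dense. So some non-empty open subset of
$\hal(z,G)$ misses $S$.
\end{proof}

\begin{lemma}\label{lm:code}
Suppose that $\rho\ge\theta$ and $X$ is $\rho$-resolvable. Let
$f_i:T\to\rho$ $(i<\lambda)$ be such that $\{t\in T:f_i(t)=f_j(t)\}$ is
nowhere dense whenever $i\neq j$. Then $X$ is almost $\lambda$-resolvable.
\end{lemma}

\begin{proof}
Take pairwise disjoint dense sets $E_{\alpha,\xi}$
$(\alpha<\theta,\ \xi<\rho)$. For $t\in T$ and $\xi<\rho$,
Lemma~\ref{lm:push} provides a nowhere dense set
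\[
S_{t,\xi}\subset H_t\cap E_{\ell(t),\xi}\quad\text{with}\quad
t\in\cl{S_{t,\xi}}.
\]
These sets are pairwise disjoint. Indeed, if $(t,\xi)\ne(t',\xi')$, then
either $(\ell(t),\xi)\ne(\ell(t'),\xi')$ or $H_t\cap H_{t'}=\emptyset$.

Put $D_i=\bigcup_{t\in T}S_{t,f_i(t)}$. Its closure includes $T$, so $D_i$
is dense. For $i\ne j$ the set
\[
D_i\cap D_j=\bigcup\{S_{t,f_i(t)}: t\in T,\ f_i(t)=f_j(t)\}
\]
is nowhere dense by Lemma~\ref{lm:key}.
\end{proof}

It remains to produce many functions on $T$. In part (2) below we adapt the
classical coding of sets by their initial segments. The pigeonhole argument
in (3) is of the kind used for almost disjoint families in \cite{B}. As
usual, $\kappa^{+n}$ is the $n$th successor of $\kappa$, and
$\kappa^{+\omega}=\sup_n\kappa^{+n}$.

\begin{theorem}\label{tm:uniform}
Let $X$ be a $(\theta,\kappa)$-uniform MN space all of whose dense
subspaces of cardinality $\kappa$ are $\kappa$-resolvable.
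\begin{enumerate}[(1)]
\item If $\AD(\kappa,\lambda)$ holds, then $X$ is almost
$\lambda$-resolvable. In particular, $X$ is almost $\kappa^+$-resolvable.
\item If $X$ is $2^{<\theta}$-resolvable, for instance if
$2^{<\theta}\le\kappa$, then $X$ is almost $2^\kappa$-resolvable.
\item If $2^{<\theta}<2^\kappa<\kappa^{+\omega}$, then $X$ is almost
$2^\kappa$-resolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a skeleton $T$. By assumption there is $c:T\to\kappa$ such that every
fibre $c^{-1}\{\xi\}$ is dense in $X$. In particular, $X$ is
$\kappa$-resolvable.

(1) As $|T|=\kappa$, there are $\lambda$ functions from $T$ to $\kappa$, any
two of which agree on a set of size less than $\kappa$. Such a set is
nowhere dense, so Lemma~\ref{lm:code} applies with $\rho=\kappa$.

(2) Let $P$ be the family of bounded subsets of $\theta$, so that
$|P|=2^{<\theta}\ge\theta$. For $A\subset\kappa$ define $f_A:T\to P$ by
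\[
f_A(t)=\{\ell(s): s\in T,\ t\in H_s,\ c(s)\in A\}.
\]
By \eqref{eq:level} we have $f_A(t)\subset\ell(t)+1$, so indeed
$f_A(t)\in P$.

Let $A\ne B$, say $\xi\in A\setminus B$. The open set
$O_\xi=\bigcup\{H_s:c(s)=\xi\}$ includes $c^{-1}\{\xi\}$, so it is dense.
Let $t\in T\cap O_\xi$, and choose $s$ with $c(s)=\xi$ and $t\in H_s$. By
(b), $s$ is the only element of its level with $t\in H_s$. Hence
$\ell(s)\in f_A(t)\setminus f_B(t)$. So $f_A$ and $f_B$ can agree only on
the nowhere dense set $T\setminus O_\xi$. Now apply Lemma~\ref{lm:code}
with $\rho=2^{<\theta}$.

(3) By (2) we may assume that $2^{<\theta}=\kappa^{+n}$ with $1\le n<\omega$.
Then $2^\kappa$ is a regular cardinal above $\kappa^{+n}$. Identify $P$
with $\kappa^{+n}$. Each $f_A$ has a range of size at most $\kappa$ and is
therefore bounded. So $2^\kappa$ of these functions have a common bound,
and thus take their values in one set of size $\kappa^{+(n-1)}$. After $n$
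such steps we have $2^\kappa$ of the functions $f_A$ taking values in one
set of size $\kappa$. Apply Lemma~\ref{lm:code} to them with $\rho=\kappa$.
\end{proof}

We shall use the following consequence of GCH:
\begin{equation}\tag{W}
2^\rho<2^{\rho^+}<\rho^{+\omega}\quad\text{for every infinite cardinal }\rho.
\end{equation}
Note that under (W) every limit cardinal is a strong limit. Here is our
main result.

\begin{theorem}\label{tm:main}
Let $X$ be a crowded MN space. Assume that MD holds or that
$d(X)<\aleph_\omega$.
\begin{enumerate}[(1)]
\item $X$ is almost $\od(X)^+$-resolvable.
\item If $X$ has a dense meagre subset, or if {\rm(W)} holds, then
\[
X\text{ is almost $\lambda$-resolvable}\iff\lambda\le2^{\od(X)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (2) is Theorem~\ref{tm:upper}. For the lower bounds,
Lemmas~\ref{lm:local} and~\ref{lm:uniform} show that it suffices to
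consider a $(\theta,\kappa)$-uniform open subspace $V$ of $X$. Here
$\od(X)\le\kappa\le d(X)$. A dense subspace $Y$ of $V$ of size $\kappa$ is
MN and has $\Delta(Y)=\kappa$, so it is $\kappa$-resolvable by
Theorem~\ref{tm:known}. Thus Theorem~\ref{tm:uniform} applies to $V$, and
its part (1) gives (1).

If $X$ has a dense meagre subset, then $\theta=\omega$ and
$2^{<\theta}\le\kappa$. If (W) holds, then either $\theta$ is $\omega$ or a
limit cardinal, and $2^{<\theta}=\theta\le\kappa$, or else $\theta=\rho^+$
with $\rho$ infinite, and
\[
2^{<\theta}=2^\rho<2^\theta\le2^\kappa<\kappa^{+\omega}.
\]
In each case $V$ is almost $2^\kappa$-resolvable by part (2) or (3) of
Theorem~\ref{tm:uniform}.
\end{proof}

In particular, the formula in (2) holds for all crowded MN spaces if $V=L$.
In ZFC it holds for all crowded MN spaces of density less than
$\aleph_\omega$ that have a dense meagre subset.

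Malykhin called a space $X$ \emph{extraresolvable} if it is almost
$\Delta(X)^+$-resolvable. For various concrete spaces this property was
related to cardinal arithmetic in \cite{AGT}. Since $\od(X)\le\Delta(X)$,
we obtain the following.

\begin{corollary}
Assume MD and GCH. A crowded MN space $X$ is extraresolvable if and only
if $\od(X)=\Delta(X)$.
\end{corollary}

\section{Counterexamples from trees}\label{sc:trees}

The two spaces in this section mark the limits of the preceding results.
The first is a linear order that has few almost disjoint dense sets,
however large the continuum is made by ccc forcing. We use the
Erd\H os--Rado theorem in the way Baumgartner \cite{B} did to bound the size
of almost disjoint families on $\omega_1$ in ccc extensions.

\begin{theorem}\label{tm:ccc}
Assume CH and let $\mu=2^{\omega_1}$. There is a linear order $Y$ of size
$\omega_1$ such that in every ccc generic extension $Y$, with its order
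topology, is a crowded MN space that is not almost $\mu^+$-resolvable.
\end{theorem}

\begin{proof}
Let $Y$ be the ground model set of all functions from countable ordinals
to $\{-1,1\}$. By CH, $|Y|=\omega_1$. Order $Y$ lexicographically, after
extending each function to $\omega_1$ by zeros. For $t\in Y$ let
$[t]=\{s\in Y:s\supset t\}$, and call this set a \emph{cone}.

We have $t\conc\langle-1\rangle<t<t\conc\langle1\rangle$, and the interval
with these endpoints is included in $[t]$. So $Y$ has no endpoints, and
every cone has non-empty interior. Next let $s<t$, and let $\delta$ be the
first place where the extended functions differ. Either $t(\delta)=1$, and
then $[t\conc\langle-1\rangle]\subset(s,t)$, or $s(\delta)=-1$, and then
$[s\conc\langle1\rangle]\subset(s,t)$. So $Y$ is densely ordered, and every
non-empty open set includes a cone.

These facts persist in any extension. There $Y$ is therefore a crowded MN
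space in which dense sets meet all cones, and in which, for each nowhere
dense $N$ and each $t\in Y$, some $s\supset t$ satisfies
$[s]\cap N=\emptyset$.

Suppose that a condition $p$ of a ccc poset forces
$\langle\dot D_i:i<\mu^+\rangle$ to witness almost $\mu^+$-resolvability
of $Y$. Work in the ground model.

\begin{claim}
For $i<j<\mu^+$ there is $t_{ij}\in Y$ such that
$p\Vdash[t_{ij}]\cap\dot D_i\cap\dot D_j=\emptyset$.
\end{claim}

We choose pairwise incompatible conditions $p_\xi\le p$ and a
$\subset$-increasing sequence of elements $t_\xi\in Y$ with
\[
p_\xi\Vdash[t_\xi]\cap\dot D_i\cap\dot D_j=\emptyset .
\]
At a countable stage $\xi$ the union $t=\bigcup_{\eta<\xi}t_\eta$ belongs
to $Y$. If some $q\le p$ is incompatible with all earlier $p_\eta$, we find
suitable $p_\xi\le q$ and $t_\xi\supset t$, because $q$ forces
$\dot D_i\cap\dot D_j$ to be nowhere dense. By ccc, at some countable stage
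no such $q$ exists. The union $t$ formed at that stage serves as $t_{ij}$.
This proves the claim.

The map $\{i,j\}\mapsto t_{ij}$ colours $[\mu^+]^2$ with $\omega_1$
colours. By the Erd\H os--Rado theorem
$(2^{\omega_1})^+\to(\omega_2)^2_{\omega_1}$, it has a constant value $t$
on the pairs from a set $I$ of size $\omega_2$. Then $p$ forces the sets
$\dot D_i\cap[t]$, $i\in I$, to be non-empty and pairwise disjoint. This is
impossible, since $|Y|=\omega_1$ and cardinals are preserved.
\end{proof}

Together with Theorem~\ref{tm:dsd}, this lets us prescribe the best bound
that is valid for all crowded MN spaces.

\begin{theorem}\label{tm:any}
Assume GCH and let $\omega_2\le\mu\le\nu$ be regular cardinals. There is a
cardinal preserving generic extension in which Martin's axiom holds,
$\cont=\nu$, and
\begin{enumerate}[(1)]
\item every crowded DSD space, hence every crowded MN space, is almost
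$\mu$-resolvable;
\item some crowded linearly ordered space of size $\omega_1$ is not almost
$\mu^+$-resolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the ground model $V_0$. Force with the Easton product of the posets
$\operatorname{Add}(\theta,\mu)$ for regular $\theta$ with
$\omega_1\le\theta<\mu$. By Easton's theorem (see \cite{Je}), the resulting
model $V_1$ has the same cofinalities as $V_0$ and satisfies CH,
$2^{\omega_1}=\mu$ and $2^{<\nu}=\nu$. Let $V_2$ be the usual ccc extension
of $V_1$ satisfying Martin's axiom and $\cont=\nu$. Theorem~\ref{tm:ccc},
applied in $V_1$, gives (2).

For (1) we check that $\AD(\theta,\mu)$ holds in $V_2$ for every infinite
regular $\theta$, and apply Theorem~\ref{tm:dsd}. This is clear for
$\theta\ge\mu$, and it holds for $\theta=\omega$ because $\cont\ge\mu$. For
$\omega_1\le\theta<\mu$, the factor $\operatorname{Add}(\theta,\mu)$ adds
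$\mu$ distinct functions from $\theta$ to $2$ whose proper initial segments
lie in $V_0$. They give $\mu$ cofinal branches through the binary tree of
height $\theta$ of $V_0$. This tree has size $\theta$, and any two of the
branches share fewer than $\theta$ nodes.
\end{proof}

Taking first $\mu=\nu$ and then $\mu=\omega_2<\nu$, we obtain the answer to
the third problem of \cite{JSS}.

\begin{corollary}
The statement that every crowded MN space is almost $\cont$-resolvable is
independent of ZFC. Both it and its negation are consistent with Martin's
axiom and arbitrarily large continuum. The cardinal $\omega_2$ in the bound
$\min\{\cont,\omega_2\}$ cannot be replaced by $\omega_3$ in ZFC.
\end{corollary}

If we start from $V_0=L$, then MD holds in these models. For
$\mu=\omega_2<\nu$ the space $Y$ is not almost $\omega_3$-resolvable,
although $2^{\od(Y)}\ge\cont\ge\omega_3$. So (W) cannot be omitted from
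Theorem~\ref{tm:main}(2).

To see that MD is needed as well, we use the tree spaces of
\cite[Section 3]{JSS}. An ultrafilter is \emph{$\mu$-descendingly complete}
if it contains the intersection of every decreasing $\mu$-sequence of its
members. For regular $\mu$ this is equivalent to not being
$\mu$-decomposable. Kunen and Prikry \cite{KP} proved that, for regular
$\mu$, every $\mu$-descendingly complete ultrafilter is
$\mu^+$-descendingly complete.

\begin{theorem}\label{tm:equiv}
Assume {\rm(W)}. The following are equivalent.
\begin{enumerate}[(1)]
\item MD.
\item Every crowded MN space $X$ is almost $2^{\od(X)}$-resolvable.
\item Every crowded MN space $X$ is almost $\od(X)^+$-resolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{tm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial. Suppose that (1) fails. Let $u$ be a uniform ultrafilter on
$\kappa$ that is not $\mu$-decomposable for some infinite $\mu\le\kappa$,
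and take the least such $\mu$.

We first check that $\mu$ is regular. Otherwise let
$\langle\mu_i:i<\cf\mu\rangle$ be an increasing sequence of infinite
cardinals below $\mu$ with supremum $\mu$. Let $f_i$ and $h$ witness that
$u$ is $\mu_i$-decomposable and $\cf\mu$-decomposable, respectively, and put
$f(\gamma)=\langle f_i(\gamma):i<h(\gamma)\rangle$. As $\mu$ is a strong
limit, $f$ takes at most $\mu$ values. For $A\in u$ and $i<\cf\mu$, the set
$A'=\{\gamma\in A:h(\gamma)>i\}$ is in $u$, so
$|f[A]|\ge|f_i[A']|=\mu_i$. Hence $u$ is $\mu$-decomposable, a
contradiction.

By the Kunen--Prikry theorem, $u$ is now $\mu^{+n}$-descendingly complete
for all $n<\omega$. A uniform ultrafilter on $\kappa$ is not
$\kappa$-descendingly complete, so $\kappa\ge\mu^{+\omega}$.

Let $X$ be the set of finite sequences from $\kappa$. For $A\subset X$ and
$t\in X$ write $A(t)=\{\gamma<\kappa:t\conc\langle\gamma\rangle\in A\}$.
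Declare $G\subset X$ open if $G(t)\in u$ for all $t\in G$. This space is MN
by \cite[Section 3]{JSS}. As $u$ is uniform, non-empty open sets have size
$\kappa$ and smaller sets are closed. So $X$ is crowded and
$\od(X)=\kappa$.

Following \cite{JSS}, put $C(A)=A\cup\{t:A(t)\in u\}$, and let $C^\alpha$
be the $\alpha$th iterate of $C$, with unions taken at limit stages. The
set $G=X\setminus C^\mu(A)$ is open. Indeed, if $t\in G$, then the sets
$\kappa\setminus C^\alpha(A)(t)$, $\alpha<\mu$, form a decreasing sequence
in $u$ whose intersection is $G(t)$.

\begin{claim}
For each $n<\omega$, every $g:X\to\mu^{+n}$ takes at most $\mu$ values on
some open neighbourhood of the empty sequence.
\end{claim}

The case $n=0$ is trivial. Let $n\ge1$ and $\nu=\mu^{+n}$, and put
$A_\xi=\{t:g(t)\ge\xi\}$ for $\xi<\nu$. We show by induction on
$\alpha\le\mu$ that the decreasing sequence
$\langle C^\alpha(A_\xi):\xi<\nu\rangle$ has empty intersection. This is
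clear for $\alpha=0$, and limit steps follow since $\nu$ is regular and
$\nu>\mu$. For the successor step, let $\langle B_\xi:\xi<\nu\rangle$ be
decreasing with empty intersection, and let $t\in X$. For all large $\xi$
we have $t\notin B_\xi$ and, by $\nu$-descending completeness,
$B_\xi(t)\notin u$. So $t\notin C(B_\xi)$ for such $\xi$.

Hence for some $\xi<\nu$ the open set $X\setminus C^\mu(A_\xi)$ contains
the empty sequence, and $g<\xi$ on it. The range of $t\mapsto\min\{g(t),\xi\}$
has size at most $\mu^{+(n-1)}$, so the claim follows by induction on $n$.

Now let $\lambda=(2^\mu)^+$. By (W), both $\lambda$ and $2^\lambda$ are less
than $\mu^{+\omega}$. Given dense sets $D_i$ $(i<\lambda)$, apply the claim
to $g(t)=\{i<\lambda:t\in D_i\}$. We get a non-empty open $G$ on which $g$
takes at most $\mu$ values. Each $D_i\cap G$ is a union of fibres of
$g\restriction G$, so there are at most $2^\mu$ different sets $D_i\cap G$.
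Two of them coincide, and the corresponding intersection $D_i\cap D_j$ is
dense in $G$. Thus $X$ is not almost $\lambda$-resolvable, although
$\lambda<\kappa=\od(X)$. So (3) fails.
\end{proof}

Our results do not determine the exact degree of almost resolvability of
every MN space when MD or (W) fails. The following questions remain.

\begin{problem}
\begin{enumerate}[(1)]
\item Suppose that every crowded MN space is almost $\lambda$-resolvable.
Must $\AD(\theta,\lambda)$ hold for every infinite regular $\theta$?
\item Assume GCH but not MD. If a crowded MN space is almost
$\sigma^+$-resolvable, are all its dense subspaces $\sigma$-resolvable?
\item Is every crowded SD space almost $\omega_1$-resolvable?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGT} O. T. Alas, S. Garc\'ia-Ferreira and A. H. Tomita,
\emph{Extraresolvability and cardinal arithmetic},
Comment. Math. Univ. Carolin. 40 (1999), 279--292.

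\bibitem{B} J. E. Baumgartner,
\emph{Almost-disjoint sets, the dense set problem and the partition calculus},
Ann. Math. Logic 9 (1976), 401--439.

\bibitem{DTTW} A. Dow, M. G. Tkachenko, V. V. Tkachuk and R. G. Wilson,
\emph{Topologies generated by discrete subspaces},
Glas. Mat. Ser. III 37 (2002), 187--210.

\bibitem{G} P. M. Gartside,
\emph{Cardinal invariants of monotonically normal spaces},
Topology Appl. 77 (1997), 303--314.

\bibitem{HLZ} R. W. Heath, D. J. Lutzer and P. L. Zenor,
\emph{Monotonically normal spaces},
Trans. Amer. Math. Soc. 178 (1973), 481--493.

\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition,
Springer, 2003.

\bibitem{JM} I. Juh\'asz and M. Magidor,
\emph{On the maximal resolvability of monotonically normal spaces},
Israel J. Math. 192 (2012), 637--666.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
\emph{Resolvability and monotone normality},
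Israel J. Math. 166 (2008), 1--16; arXiv:math/0609092.

\bibitem{KP} K. Kunen and K. Prikry,
\emph{On descendingly incomplete ultrafilters},
J. Symbolic Logic 36 (1971), 650--652.

\bibitem{WZ} S. W. Williams and H. Zhou,
\emph{Order-like structure of monotonically normal spaces},
Comment. Math. Univ. Carolin. 39 (1998), 207--217.

\end{thebibliography}

\end{document}
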